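\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sig}{\overline{\Sigma}}

\begin{document}

\title[Spiked Surfaces]{A Maximum Principle Proof that Spiked Surfaces Flow to Round Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mramor and Payne showed that a hypersurface which shrinks to a round point under mean curvature flow still does so after a long thin spike is attached on either side. We give a short proof by the maximum principle. It shows that the shape of the spike is irrelevant: a small disc may be displaced in a fixed normal direction by any smooth function, with no bound on height or slope. The same estimates give their theorems on pancakes and on tubes around curves.
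\end{abstract}
\maketitle

\section{Introduction}

Huisken \cite{Hu} proved that mean curvature flow contracts a closed convex hypersurface of $\R^{n+1}$, $n\ge2$, to a round point. Without convexity a neck may pinch first \cite{An}. Write $\Sig$ for the set of smooth, closed, connected, immersed hypersurfaces which flow to round points. Mramor and Payne \cite{MP} showed by three constructions that $\Sig$ reaches far beyond the convex hypersurfaces. We give a simpler proof of their main result, Theorem \ref{spike}, and obtain the other two by the same method. Throughout, $n\geq 2$ and $T_r(\gamma)$ is the solid $r$-neighborhood of $\gamma$.

The first construction concerns slightly bent tubes.

\begin{thm}\label{tube}
There is $c(n)>0$ with the following property. Let $\gamma$ be a smooth arc of length at most $L$ and curvature at most $c(n)/L$, and let $r=L/20$. Then $\partial T_r(\gamma)$ is a $C^1$ limit of smooth hypersurfaces, and every smooth hypersurface sufficiently close to it in $C^1$ is embedded and lies in $\Sig$.
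\end{thm}

In \cite{MP} the derivative of the curvature is also assumed small. The second construction, which is the main one, attaches a spike to an arbitrary member of $\Sig$.

\begin{thm}\label{spike}
Let $M\in\Sig$, $p\in M$, $N\geq1$ and $0<\beta<1$. Take $\epsilon>0$ sufficiently small, and then $r>0$ sufficiently small. For every segment $\gamma$ leaving $p$ orthogonally to $M$, of any length and on either side, there is a closed immersed hypersurface $\widetilde M$ such that:
\begin{enumerate}
\item $\widetilde M\in\Sig$;
\item the sheet of $\widetilde M$ carrying the spike is a graph over the disc $T_pM\cap B(p,\epsilon)$, and its mean curvature has a strict sign over the concentric disc of radius $\beta\epsilon$;
\item outside $B(p,\epsilon)$, $\widetilde M$ is the union of $M$ and a smooth hypersurface $r/N$-close in $C^1$ to $\partial T_r(\gamma)$.
\end{enumerate}
If the mean curvature vector of $M$ at $p$ is nonzero and points away from $\gamma$, one may take $\beta=1$. The construction can be iterated.
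\end{thm}

The statement in \cite{MP} has no parameter $\beta$, but in general one is needed. For an inward spike on a round sphere, (3) forces the mean curvature to have opposite signs at the tip and at the rim of the disc. Accordingly, the construction in \cite[Section 4]{MP} modifies $M$ in one ball and arranges the sign in a smaller one.

The third construction attaches a thin pancake to a hypersurface of revolution. We do not need the assumption of \cite{MP} that $M$ is nearly cylindrical where the pancake is attached.

\begin{thm}\label{pancake}
Let $M\in\Sig$ be obtained by rotating the graph of $f$ about the $x_{n+1}$-axis, let $f$ be smooth and positive near $p\in\R$, and let $L>0$. Take $\epsilon>0$ sufficiently small, and then $r>0$ sufficiently small. There is a function $\tilde f\geq f$, smooth on $[p-\epsilon,p+\epsilon]$ and equal to $f$ elsewhere, such that:
\begin{enumerate}
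\item the rotation of the graph of $\tilde f$ lies in $\Sig$;
\item $\tilde f(p)=f(p)+L$;
\item outside the disc of radius $\epsilon$ about $(p,f(p))$, the graph of $\tilde f$ is the union of the graph of $f$ and an arc $r/100$-close in $C^1$ to the boundary of the $r$-neighborhood of $\{p\}\times[f(p),f(p)+L-r]$.
\end{enumerate}
\end{thm}

The only earlier proof of Theorem \ref{spike} that we know is the original one. It builds the spike by two-convex gluing \cite{BHH}, lowers it with the bowl soliton and Sturmian theory, and obtains regularity from pseudolocality, one-sided minimization and the Brakke--White theorem. The original proof of Theorem \ref{pancake} also uses ancient pancake solutions. We use none of these tools. Our inputs are Huisken's theorem and the textbook theory of quasilinear parabolic equations, and from them we prove the following stronger statement.

\begin{thm}\label{stable}
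Let $F:M\to\R^{n+1}$ belong to $\Sig$, and let $e$ be a unit normal at $p\in M$. There is a neighborhood $V$ of $p$ in $M$ such that $F+u_0e$ belongs to $\Sig$ for every $u_0\in C_c^\infty(V)$.
\end{thm}

The idea is to write the whole flow as a graph over $M$ along a field of directions which is constant near $p$. The slope is large only where the field is constant, and there it obeys a maximum principle. The field varies only where the slope is moderate, and there it does no harm for a definite time. All estimates are then made on a closed manifold, with no localization. Since $u_0$ is arbitrary, the spike can be attached with a plain cutoff function. The high entropy examples of \cite{MP} also follow at once.

\begin{cor}\label{entropy}
For all $\delta,E>0$ there is an embedded member of $\Sig$ whose area and entropy exceed $E$, and which agrees with the unit sphere outside a ball of radius $\delta$ centered on that sphere.
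\end{cor}

Several ingredients come from earlier work. Controlling a graph through a component of its normal is the method of Ecker and Huisken \cite{EH}. Step 3 in Section \ref{sec:spike} is a simple case of Korevaar's approach to interior gradient bounds \cite{Ko}, whose parabolic versions include \cite{EH,CM,Cl}. A logarithmically divergent integral like the one in Step 2 drives the pancake barriers of \cite[Section 5]{MP}. That infinitely tall graphical spikes can retract without singularities is known from S\'aez and Schn\"urer \cite{SS}; see also the recent rotationally symmetric examples of Bourni, Burns and Flook \cite{BBF}. Perturbations of graphs with small area were treated by Clutterbuck and Schn\"urer \cite{CS} using the clearing out lemma, and by Lahiri \cite{La} using White's regularity theorem.

\section{Preliminaries on the Mean Curvature Flow}\label{sec:prelim}

The flow $M_t$ of a smooth closed immersed hypersurface $M$ exists for a short time and is unique. On compact intervals of existence it depends continuously on $M$ in $C^\infty$ \cite[Theorem 1.5.1]{Ma}.

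\begin{thm}[Huisken \cite{Hu}]
A closed strictly convex hypersurface stays strictly convex and shrinks to a round point.
\end{thm}

Thus $M\in\Sig$ exactly when some $M_t$ is strictly convex, and so \emph{$\Sig$ is open in $C^\infty$}. In Section \ref{sec:tube} we also use that a smooth closed convex hypersurface becomes strictly convex at once, by the strong maximum principle \cite{Ha,Ma}.

Let $F:M\to\R^{n+1}$ be a closed immersed hypersurface with unit normal $\nu_M$, and let $X$ be a smooth unit vector field along $F$ with $\langle X,\nu_M\rangle>0$. Put
\[
\Phi(\xi,s)=F(\xi)+sX(\xi).
\]
Let $\Omega\subset M\times\R$ be an open set on which $\Phi$ is a local diffeomorphism, meeting each line $\{\xi\}\times\R$ in an interval containing $0$. Give $\Omega$ the flat metric pulled back by $\Phi$, with derivative $D$. Working in $\Omega$ lets us ignore self-intersections. Functions on $M$, including $X$, are regarded as functions on $\Omega$ independent of $s$. Our domains will always satisfy:
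\begin{itemize}
\item[(B)] the first and second derivatives of $s$, and of each smooth function on $M$, are bounded on $\Omega$.
\end{itemize}
This is automatic if $\overline\Omega$ is compact and $d\Phi$ is invertible on $\overline\Omega$.

A graph $\{s=u\}\subset\Omega$ represents the immersion $F+uX$. With $\nu$ its upward unit normal, set
\[
w=\langle\nu,X\rangle=|D(s-u)|^{-1}\in(0,1].
\]
A positive lower bound for $w$ is thus a gradient bound for $u$. In local coordinates on $M$, mean curvature flow of graphs is a scalar equation
\[
u_t=\alpha^{ij}(\xi,u,\partial u)\,\partial_{ij}u+\alpha^0(\xi,u,\partial u)
\]
with smooth coefficients and $(\alpha^{ij})>0$. Short-time existence, continuous dependence and the comparison principle hold for it. We need one more standard fact, which is the interior H\"older gradient estimate followed by Schauder theory.

\begin{thm}[{\cite[Chapter VI]{LSU}, \cite[Chapter XII]{Li}}]\label{regularity}
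Suppose that on a bounded time interval beginning at $t_1$, the graph of a solution stays in a compact set $\mathcal K\subset\Omega$ and $w\geq c>0$. For $\tau>0$, each derivative of $u$ is bounded on the part $t\geq t_1+\tau$ of the interval, in terms of $\mathcal K$, $c$ and $\tau$ only. In particular, the solution continues past the end of the interval.
\end{thm}

Let $\nabla$ and $\Delta$ be the operators of the moving hypersurface, $A$ its second fundamental form and $e_i$ an orthonormal tangent frame. Write $\Box=\partial_t-\Delta$, with $\partial_t$ taken along normal trajectories. The position vector is annihilated by $\Box$, so a smooth function $\phi$ on $\Omega$ satisfies
\begin{equation}\label{ambient}
\Box\phi=-\sum_iD^2\phi(e_i,e_i),\qquad\text{hence}\qquad |\Box\phi|\leq n|D^2\phi|.
\end{equation}
In particular (B) gives $|\Box s|\leq C$, and by the maximum principle
\begin{equation}\label{height}
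\min u(\cdot,\tau)-C(t-\tau)\leq u(\cdot,t)\leq\max u(\cdot,\tau)+C(t-\tau)\qquad(t\geq\tau).
\end{equation}
The identity $\Box\nu=|A|^2\nu$ and the product rule give
\begin{equation}\label{angle}
\Box w=|A|^2w-2\sum_i\langle\nabla_i\nu,\nabla_iX\rangle+\langle\nu,\Box X\rangle .
\end{equation}
By (B) and \eqref{ambient}, it follows that
\begin{equation}\label{crude}
\Box w\geq|A|^2w-C|A|-C\geq-C/w .
\end{equation}
Here and below, $c$ and $C$ denote positive constants which may change from line to line and do not depend on the solution.

\section{Proof of Theorem \ref{tube}}\label{sec:tube}

This section is not used later. Scale so that $r=1$ and $L=20$. Parametrize $\gamma$ by arclength from an endpoint $\gamma(0)=0$, and suppose $|\gamma''|\leq\kappa$ with $\kappa$ small. For $|x|<22$ the function $|x-\gamma(\cdot)|^2$ is strictly convex, so $x$ has a unique nearest point $\gamma(\lambda)$. Hence $\partial T_1(\gamma)$ is a $C^1$ hypersurface with outer normal $\nu=x-\gamma(\lambda)$. Minimality gives $\lambda\langle\gamma'(\lambda),\nu\rangle\geq0$, and $|\gamma(\lambda)-\lambda\gamma'(\lambda)|\leq200\kappa$. Therefore
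\[
\langle x,\nu\rangle=1+\langle\gamma(\lambda),\nu\rangle\geq1-200\kappa>1/2 .
\]
So $\partial T_1(\gamma)$ is a radial graph in $\{1\leq|x|\leq21\}$. Apply Section \ref{sec:prelim} to the unit sphere, with $X=x/|x|$ and $\Omega=\{1/2<|x|<22\}$; then $w>1/42$. Mollifying the radial function gives smooth $C^1$ approximations. All sufficiently close approximations are radial graphs with $w>1/42$, and so are embedded.

If the theorem fails, there are arcs $\gamma_j$ with $\kappa_j\to0$ and such graphs $M^j\notin\Sig$ within $1/j$ of $\partial T_1(\gamma_j)$. Along a subsequence, $\gamma_j$ converges to a segment $I$, possibly a point, and the radial functions of $M^j$ converge uniformly to that of the convex body $T_1(I)$. Approximate this body in the Hausdorff distance by bodies with smooth strictly convex boundaries $\Lambda^j$. For large $j$ these also have $w>1/42$. Moreover $M^j$ lies between $\mu_j^{-1}\Lambda^j$ and $\mu_j\Lambda^j$, where $\mu_j\to1$.

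By \eqref{crude}, $\min w^2$ decreases at rate at most $C$. By \eqref{height} and Theorem \ref{regularity}, the flows of $M^j$ and $\Lambda^j$ therefore exist on a common interval $[0,2T]$, with all derivatives uniformly bounded on $[T/2,2T]$. By comparison and scaling, $M^j_T$ lies between $\mu_j^{-1}\Lambda^j_{\mu_j^2T}$ and $\mu_j\Lambda^j_{T/\mu_j^2}$. Along a subsequence, $M^j_T$ and $\Lambda^j_T$ thus converge smoothly to the same limit. This limit is convex, so it lies in the open set $\Sig$. Hence $M^j\in\Sig$ for large $j$, a contradiction. \qed

\section{Proof of Theorem \ref{spike}}\label{sec:spike}

We first prove Theorem \ref{stable}, which contains all of the analysis, and then write down the spike. Use coordinates $(x,z)\in\R^n\times\R$ with $F(p)=0$ and $e=\nu_M(p)=(0,1)$. Let $U\subset M$ be a small open disc about $p$ whose closure is a smooth graph $z=g(x)$. Then $g(0)=0$ and $Dg(0)=0$.

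\begin{proof}[Proof of Theorem \ref{stable}]
Patching $e$ with $\nu_M$ and normalizing, choose $X$ with $X=e$ on $U$. For small $a>0$ take
\[
\Omega=\big(M\times(-a,a)\big)\cup\big(U\times\R\big).
\]
Condition (B) holds, since over $U$ we have $s=z-g(x)$ and functions on $M$ depend only on $x$. Fix a cutoff $\chi:M\to[0,1]$, supported in $U$ and equal to $1$ near $p$. The map $y=(x,1-\chi):M\to\R^{n+1}$ vanishes only at $p$. On $\Omega$ put
\[
\sigma=\arctan s,\qquad q=\sigma y .
\]
Every graphical flow satisfies
\begin{equation}\label{structure}
\Box w\geq-Cw\quad\text{and}\quad|\nabla y|+|\nabla\sigma|\geq c\qquad\text{over }U.
\end{equation}
Indeed, there $\Box w=|A|^2w$ by \eqref{angle}, and $|\nabla x|^2\geq n-1\geq1$.

Let $u$ be the solution with smooth initial data $u_0$ supported in $\{|y|\leq\epsilon\}$. We will use a small time $T\leq1$, and we take $\epsilon\leq T$ so small that $\chi=1$ on $\{|y|\leq\epsilon\}$. The constants $c,C$ below are independent of $u_0$, $\epsilon$ and $T$, and the smallness required of $T$ depends only on the fixed choices above.

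\medskip
\noindent\textbf{Step 1: The flow is a graph up to time $T$.}

The Hessians of $\sigma$ and $q$ are bounded, so $|\Box\sigma|+|\Box q|\leq C$ by \eqref{ambient}. Initially $|q|\leq2\epsilon$. The maximum principle for the components of $q$ gives
\begin{equation}\label{thin}
|\sigma||y|=|q|\leq C(\epsilon+t).
\end{equation}
If $T$ is small and $t\leq T$, the points with $|s|\geq a/2$ therefore lie over a fixed compact subset of $U$. Together with \eqref{height}, this keeps the graph in a compact subset of $\Omega$, which may depend on $u_0$.

Choose $m>0$ with $\langle X,\nu_M\rangle>2m$, and put $\psi=2m(1-\chi)$. Initially $w>\psi$, because $\psi=0$ on the support of $u_0$. Let $[0,T')$ be the maximal interval on which the solution exists and satisfies $w>m$ over $M\setminus U$. On this interval, \eqref{structure} over $U$ and \eqref{crude} elsewhere give a fixed constant $K$ with
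\begin{equation}\label{super}
\Box w\geq-Kw\qquad\text{everywhere.}
\end{equation}
Since $w\leq1$ and $|\Box\psi|\leq C$, we also have $\Box(w-\psi)\geq-C$. The maximum principle yields
\[
w\geq e^{-Kt}\min w(\cdot,0)>0,\qquad w\geq\psi-Ct .
\]
Take $CT<m/2$. If $T'\leq T$, the first bound and Theorem \ref{regularity} continue the solution past $T'$, and the second gives $w\geq3m/2$ over $M\setminus U$ up to time $T'$. This contradicts maximality. So the solution exists on $[0,T]$, and \eqref{thin} and \eqref{super} hold there.

\medskip
\noindent\textbf{Step 2: The height collapses.}

\emph{Given $\delta\in(0,T/4]$, if $\epsilon$ is small enough, independently of $u_0$, then $|u(\cdot,\tau)|\leq\delta$ for some $\tau\leq\delta$.}

As $\delta$ is arbitrary, it suffices to prove this with $\sigma=\arctan u$ in place of $u$. Consider
\[
Q=|\sigma|+\frac{|q|^2}{\epsilon+t}.
\]
By \eqref{thin} there is $t_0=t_0(\delta)\in(0,\delta]$ such that, for $\epsilon,t\leq t_0$, we have $Q-|\sigma|\leq\delta/2$ and all points with $|\sigma|\geq\delta/2$ lie over $U$. Suppose that $\max|\sigma|>\delta$ at every time in $[0,t_0]$.

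At a spatial maximum of $Q$ we then have $|\sigma|\geq\delta/2$, so the point lies over $U$ and $Q$ is smooth near it. There $\nabla Q=0$ and \eqref{thin} give $|\nabla\sigma|\leq C|\nabla q|$. From $\sigma\nabla y=\nabla q-y\nabla\sigma$ we get $\delta|\nabla y|\leq C|\nabla q|$. By \eqref{structure}, $|\nabla q|\geq c\delta$. Using \eqref{thin} once more, at this point
\[
\partial_tQ\leq\Box Q=\pm\Box\sigma+\frac{2\langle q,\Box q\rangle-2|\nabla q|^2}{\epsilon+t}-\frac{|q|^2}{(\epsilon+t)^2}\leq C-\frac{c\delta^2}{\epsilon+t}.
\]
The derivative of the Lipschitz function $\max Q(\cdot,t)$ obeys the same bound almost everywhere. Since $Q\leq C$ initially, integration gives
\[
0\leq\max Q(\cdot,t_0)\leq C-c\delta^2\log(1+t_0/\epsilon),
\]
which is false for small $\epsilon$.

\medskip
\noindent\textbf{Step 3: The slope becomes uniformly bounded.}

Let $\tau$ be as in Step 2. By \eqref{height}, $|s|\leq CT$ on $[\tau,T]$. We claim that on this interval
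\[
e^{Kt}w>s^2+t-T/2 .
\]
At $t=\tau$ the right side is negative. At a first point of equality we would have $w\leq CT$. Splitting $X=\partial_s$ into tangential and normal parts gives
\[
1=\langle Ds,X\rangle\leq|\nabla s|+Cw ,
\]
so $|\nabla s|\geq1-CT$ at that point. For small $T$, \eqref{super} then gives
\[
\Box\big(e^{Kt}w-s^2-t\big)\geq2|\nabla s|^2-2s\Box s-1\geq1-CT>0,
\]
which is impossible at a first point of equality. This proves the claim.

We now fix $T$, small enough also that $|s|\leq a/2$ on $[\tau,T]$. On $[3T/4,T]$ we have $w\geq e^{-KT}T/4$. By Theorem \ref{regularity}, every derivative of $u(\cdot,T)$ is bounded independently of $u_0$ and of small $\epsilon$.

\medskip
\noindent\textbf{Step 4: Comparison with the flow of $M$.}

If no $\epsilon$ works, there are solutions $u_j$ as above, with $\epsilon_j\to0$, whose initial graphs are not in $\Sig$. By Step 2, $|u_j(\cdot,\tau_j)|\leq\delta_j$ with $\tau_j,\delta_j\to0$. Let $v_d$ be the solution with constant initial value $d$. By Step 1, $v_0$ exists on $[0,T]$, and it represents $M_t$. By continuous dependence, $v_d$ exists on $[0,T]$ for small $|d|$ and tends to $v_0$ as $d\to0$. Comparison gives
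\[
v_{-\delta_j}(\cdot,T-\tau_j)\leq u_j(\cdot,T)\leq v_{\delta_j}(\cdot,T-\tau_j).
\]
So $u_j(\cdot,T)\to v_0(\cdot,T)$ uniformly, and by Step 3 smoothly. Since $M_T$ lies in the open set $\Sig$, the flows $u_j$ end in round points for large $j$. This is a contradiction, so we may take $V=\{|y|<\epsilon\}$ for some $\epsilon$.
\end{proof}

It remains to exhibit one function with the shape required in Theorem \ref{spike}. Write $\rho=|x|$, and let $H_G=-\operatorname{div}\big(DG/\sqrt{1+|DG|^2}\big)$ be the mean curvature of a graph $z=G(x)$.

\begin{lem}\label{profile}
Let $r,\ell>0$ and $\gamma=[0,\ell]e$. There are $b\in(r,2r)$ and a smooth, radially decreasing function $h$ on $\R^n$ with $h(0)=\ell+r$ and $H_h>0$, such that $|h|\leq3\sqrt{r\rho}$ for $\rho\geq b$, and the graph of $h$ over $\{\rho\leq b\}$ is as close as we wish in $C^1$ to $\partial T_r(\gamma)\cap\{z\geq0\}$.
\end{lem}

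\begin{proof}
We prescribe the sine $S(\rho)$ of the slope angle, so that $h'=-S/\sqrt{1-S^2}$ and $h(0)=\ell+r$. The principal curvatures are then $S'$ and, $n-1$ times, $S/\rho$. For $\theta\in(1/2,1)$ start with
\[
S=\theta\min\big\{\rho/r,\ 1,\ \sqrt{b/\rho}\,\big\},\qquad b=r+\ell\sqrt{1-\theta^2}/\theta .
\]
The graph consists of a spherical cap, a conical band of height $\ell$ over $r\leq\rho\leq b$, and an end on which $0\leq h(b)-h(\rho)\leq2\sqrt{b(\rho-b)}$. As $\theta\to1$ we have $b\to r$ and $h(b)\to0$, and the cap and band converge in $C^1$ to $\partial T_r(\gamma)\cap\{z\geq0\}$. Fix $\theta$ close to $1$.

As a function of $\log\rho$, the function $\log S$ is piecewise linear with slopes $1,0,-1/2$. Mollify it with a narrow even kernel. This changes $S$ only near $r$ and $b$, keeps $S\leq\theta$ and $-1/2\leq\rho S'/S\leq1$, and changes $h$ arbitrarily little in $C^1$. The new graph is smooth, and
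\begin{equation}\label{meanconvex}
H_h=S'+(n-1)\frac S\rho\geq\frac{S}{2\rho}>0,\qquad|A_h|\leq\sqrt n\,\frac S\rho .
\end{equation}
This proves the lemma.
\end{proof}

\noindent\textbf{Construction of $\widetilde M$:}
Choose $e$ in the direction of $\gamma$, and take $h$ from Lemma \ref{profile} with $C^1$ error less than $r/N$. Fix $\beta'\in(\beta,1)$ and a cutoff $0\leq\zeta\leq1$ which is $1$ for $\rho\leq\beta\epsilon$ and $0$ for $\rho\geq\beta'\epsilon$. Define $\widetilde M$ by replacing the graph of $g$ with that of
\[
G=\zeta h+(1-\zeta)g .
\]
For small $\epsilon$, Theorem \ref{stable} with $u_0=G-g$ gives (1). Property (2) holds because $G=h$ for $\rho\leq\beta\epsilon$. For (3), note that $|g|\leq C\epsilon^2$ for $\rho\leq\beta'\epsilon$, and $|G|\leq C\epsilon^2+3\sqrt{r\epsilon}$ for $b\leq\rho\leq\beta'\epsilon$. When $\epsilon$ and $r/\epsilon$ are small, the removed disc and this new annulus both lie in $B(p,\epsilon)$, as does $\partial T_r(\gamma)\cap\{z\leq0\}$. The only other new piece is the graph of $h$ over $\{\rho\leq b\}$, which proves (3). None of these smallness conditions involves $\ell$.

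\medskip
\noindent\textbf{The case $\beta=1$:}
Here the hypothesis is $\Delta g(0)<0$, with $\Delta$ now the Laplacian of $\R^n$. Use $\zeta$ as above for $\beta=1/2$, but take $G=\zeta h+g_r$, where $g_r$ is $g$ cut off at scale $r$, so that $g_r=0$ for $\rho\leq2r$ and $g_r=g$ for $\rho\geq4r$. Then $|Dg_r|\leq C\rho$ and $|D^2g_r|\leq C$. Properties (1) and (3) follow as before.

Over $\{\rho\leq\epsilon/2\}$, the graph of $G$ is the image of that of $h$ under the shear $(x,z)\mapsto(x,z+g_r(x))$, whose differential is $I+O(\rho)$. If $e_i$ and $\nu=e+O(S)$ are an orthonormal tangent frame and the normal of the graph of $h$, then
\[
H_G=H_h-\langle\nu,e\rangle\sum_iD^2g_r(e_i,e_i)+O\big(\rho(1+|A_h|)\big)\geq\frac S{2\rho}-\Delta g_r-C(\rho+S)
\]
by \eqref{meanconvex}. For small $\epsilon$ this is at least $S/(4\rho)-\Delta g_r-C\epsilon$. That is positive for $4r\leq\rho\leq\epsilon/2$, because $\Delta g(0)<0$. It is positive for $\rho\leq4r$ and small $r$, because there $S/\rho\geq S(4r)/(4r)\geq1/(16r)$. Finally, on $\{\epsilon/2\leq\rho\leq\epsilon\}$ we have $S=\theta\sqrt{b/\rho}$, so $G\to g$ in $C^2$ as $r\to0$, uniformly in $\ell$, while $H_g>0$. Thus $H_G>0$ on the whole disc.

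\medskip
\noindent\textbf{Iteration:}
We allowed $M$ to be immersed, so the theorem applies again to $\widetilde M\in\Sig$, at any point and with any new segment. \qed

\section{Proof of Theorem \ref{pancake}}

Let $z=x_{n+1}$ and let $\rho$ be the distance to the axis, so that $M$ is given by $\rho=f(z)$. We run the proof of Theorem \ref{stable} with the parallel $Z=M\cap\{z=p\}$ in place of a point. Let $U$ be a thin band about $Z$. Choose $X$ rotationally equivariant with $X=\partial_\rho$ on $U$, and let $\chi$ be supported in $U$ and equal to $1$ near $Z$. Take $y=z-p$ on $M$ and, for small $a$,
\[
\Omega=\big(M\times(-a,a)\big)\cup\big(U\times(-a,2L+a)\big).
\]
Condition (B) holds by compactness. Consider rotationally symmetric initial data with $0\leq u_0\leq2L$. The flow stays symmetric by uniqueness, and \eqref{height} keeps it in $-a/2\leq s\leq2L+a/2$ for $t\leq T$, if $T$ is small.

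We check \eqref{structure}. Over $U$, the field $X$ is constant along profile curves and normal trajectories. Along the $n-1$ directions of a parallel, $\nabla_iX=e_i/\rho$ and $\nabla_i\nu=we_i/\rho$. Also $\Box X=(n-1)X/\rho^2$. So \eqref{angle} becomes
\[
\Box w=\Big(|A|^2-\frac{n-1}{\rho^2}\Big)w\geq-Cw .
\]
Next, $Dy$ and $D\sigma$ are linearly independent on $\overline U\times[-a,2L+a]$, so no hyperplane is orthogonal to both. By compactness, $|\nabla y|+|\nabla\sigma|\geq c$ over $U$.

Steps 1--4 now apply unchanged. They show that for small $\epsilon$, the rotation of the graph of $f+u_0$ lies in $\Sig$ whenever $u_0$ is smooth, $0\leq u_0\leq2L$, and $u_0$ is supported in $[p-\epsilon,p+\epsilon]$.

Take $h$ from Lemma \ref{profile} with $\ell=L-r-\epsilon/2$ and $C^1$ error less than $r/100$. With a cutoff $0\leq\zeta\leq1$ which is $1$ for $|z-p|\leq2r$ and $0$ for $|z-p|\geq3r$, put
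\[
\tilde f=\zeta\,\big(f(p)+\epsilon/2+h(|z-p|)\big)+(1-\zeta)f .
\]
Then $\tilde f(p)=f(p)+L$. For $|z-p|\leq3r$ we have $h\geq-6r$ and $|f-f(p)|\leq Cr$. So $0\leq\tilde f-f\leq2L$ when $r\ll\epsilon$, and (1) follows. Over $b\leq|z-p|\leq3r$ we have $|h|\leq6r$, so this part of the new graph lies in the disc of radius $\epsilon$ about $(p,f(p))$, as does the removed arc. Over $|z-p|\leq b$, Lemma \ref{profile} gives the arc required in (3). \qed

\section{An Application}

\begin{proof}[Proof of Corollary \ref{entropy}]
We may assume $\delta<1$. Apply Theorem \ref{stable} to the unit sphere, with $e$ the outer normal at $p$. Let $0\leq\zeta\leq1$ be a nonzero cutoff supported in $V\cap B(p,\delta/2)$, and take $u_0=\frac\delta2\zeta\sin^2(kx_1)$. The resulting hypersurfaces lie in $\Sig$ and agree with the sphere outside $B(p,\delta)$. They are embedded because $u_0\geq0$. Their areas tend to infinity with $k$. They lie in a fixed ball, so their Gaussian areas at unit scale tend to infinity as well, and these are lower bounds for the entropy.
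\end{proof}

\section{Concluding Remarks}

The constant $c(n)$ in Theorem \ref{tube} is obtained by compactness, and we make no attempt to estimate it. In Section \ref{sec:spike} the steep part of the hypersurface must be a graph in one fixed direction. The method therefore does not address the question in \cite{MP} of whether every embedded arc has a tubular neighborhood which flows to a round point.

\begin{thebibliography}{99}

\bibitem{An} S. Angenent, \emph{Shrinking doughnuts}, Nonlinear diffusion equations and their equilibrium states, 3, Birkh\"auser, 1992, 21--38.

\bibitem{BBF} T. Bourni, N. Burns and M. Flook, \emph{Compact mean curvature flows from non-compact initial data}, arXiv:2610.12817.

\bibitem{BHH} R. Buzano, R. Haslhofer and O. Hershkovits, \emph{The moduli space of two-convex embedded spheres}, J. Differential Geom. \textbf{118} (2021), 189--221.

\bibitem{Cl} J. Clutterbuck, \emph{Parabolic equations with continuous initial data}, Ph.D. thesis, Australian National University, 2004, arXiv:math/0504455.

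\bibitem{CS} J. Clutterbuck and O. C. Schn\"urer, \emph{Stability of mean convex cones under mean curvature flow}, arXiv:0811.0259.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Sharp estimates for mean curvature flow of graphs}, J. Reine Angew. Math. \textbf{574} (2004), 187--195.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. \textbf{105} (1991), 547--569.

\bibitem{Ha} R. S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem{Hu} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{Ko} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. \textbf{45}, Part 2, Amer. Math. Soc., 1986, 81--89.

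\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{La} A. Lahiri, \emph{Almost graphical hypersurfaces become graphical under mean curvature flow}, arXiv:1505.00543.

\bibitem{Li} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{Ma} C. Mantegazza, \emph{Lecture notes on mean curvature flow}, Progr. Math. \textbf{290}, Birkh\"auser, 2011.

\bibitem{MP} A. Mramor and A. Payne, \emph{Nonconvex surfaces which flow to round points}, Comm. Anal. Geom.; arXiv:1901.02863.

\bibitem{SS} M. S\'aez and O. C. Schn\"urer, \emph{Mean curvature flow without singularities}, J. Differential Geom. \textbf{97} (2014), 545--570.

\end{thebibliography}

\end{document}
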